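\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\hm}{\widehat m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\ONE}{{\mathbbm 1}}
\newcommand{\tONE}{\tilde{\mathbbm 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\cc}{{\rm c}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
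\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Needlet decomposition for rough weights]{Needlet decomposition of Triebel-Lizorkin and Besov spaces for rough weights: sharp ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The needlet characterization of Triebel-Lizorkin and Besov spaces on $[-1,1]$ is extended from Jacobi weights to measures whose needlets need not be well localized. It holds for all doubling measures of upper dimension at most $D$ if and only if $|1/p-1/2|\le1/D$ and, in the Triebel-Lizorkin case, $|1/q-1/2|\le1/D$. For a Jacobi weight multiplied by a positive function of smoothness $\kappa$, it holds for all $q$ when $D|1/p-1/2|<\kappa+3/2$, and this bound cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

Kyriazis, Petrushev and Xu \cite{KPX} showed that the $\ph$-transform theory of Frazier and Jawerth \cite{FJ} has a full analogue for the Jacobi weights $w_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta$, $\alpha,\beta>-1/2$. Their spaces, and the needlets of \cite{PX} which decompose them, are built from orthogonal polynomials and Gaussian quadrature alone. So they make sense for other measures. The purpose of this article is to determine the indices for which the decomposition theorem remains true when the weight is rough.

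Let $\mu$ be a finite positive measure on $[-1,1]$ with orthonormal polynomials $\PP_k$. Put $d(x,y):=|\arccos x-\arccos y|$, $B_x(r):=\{y:d(x,y)\le r\}$ and $V_n(x):=\mu(B_x(1/n))$. We assume that $\mu$ is doubling, that is, for some $D'$,
\begin{equation}\label{doub}
0<\mu(B_x(\lambda r))\le c\lambda^{D'}\mu(B_x(r)),\qquad \lambda\ge1,\ r>0.
\end{equation}
The infimum of such $D'$ is the upper dimension $\dim\mu\ge1$. For a weight comparable to $w_{\alpha,\beta}$ it equals $\max\{1,2\alpha+2,2\beta+2\}$. By a \emph{cutoff} we mean a $C^\infty$ function $\hm$ supported in $[1/2,2]$. It generates the kernels
\begin{equation}\label{Ln}
L_n(x,y):=\sum_k\hm(k/n)\PP_k(x)\PP_k(y).
\end{equation}
The theory in \cite{KPX} rests on the estimate \cite{PX}
\begin{equation}\label{loc}
|L_n(x,y)|\le c_M\big(V_n(x)V_n(y)\big)^{-1/2}(1+nd(x,y))^{-M}\quad\text{for all }M,
\end{equation}
which fails for rough weights.

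The spaces $F^{sq}_p$, $B^{sq}_p$ and the needlets $\ph_\xi,\psi_\xi$, $\xi\in\cX=\cup_j\cX_j$, are defined as in \cite{KPX} with $\mu$ in place of the Jacobi weight (\S\ref{sec-need}, \S\ref{sec-spaces}). The theorem in question says that the spaces are independent of the cutoff, that needlet analysis and synthesis are bounded, and that
$$
\|f\|_{F^{sq}_p}\sim\Big\|\Big(\sum_j2^{sjq}\sum_{\xi\in\cX_j}|\ip{f,\ph_\xi}\psi_\xi|^q\Big)^{1/q}\Big\|_p,
$$
with a similar formula for $B^{sq}_p$. Write $\tau(r):=|1/r-1/2|$. We prove two results.

(I) The theorem holds for \emph{every} doubling measure with $\dim\mu\le D$ if and only if $\tau(p)\le1/D$ and, for $F$-spaces, $\tau(q)\le1/D$. The endpoints are included.

(II) Let $d\mu=hw_{\alpha,\beta}\,dx$, where $\alpha,\beta>-1$ and $h>0$ has smoothness $\kappa>0$, and let $D=\dim\mu$. The coefficient characterization holds for all $s$ and $q$ if $D\tau(p)<\kappa+3/2$. It fails for some such $h$ if $D\tau(p)>\kappa+3/2$.

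With $h\equiv1$, the precise form of (II), Theorem~\ref{main2}, contains the main theorems of \cite[\S4, \S6]{KPX}. We do not decide the borderline case $D\tau(p)=\kappa+3/2$, and we do not treat the second scale of spaces in \cite{KPX}.

The theorem of \cite{KPX} has been carried over to the ball \cite{KPX2}, the cube \cite{IPX}, and operators with Gaussian heat kernel bounds \cite{CKP,KP}. The last setting covers $\alpha,\beta>-1$. All of these works use \eqref{loc}; see \cite{Xu} for a survey of the weights known to satisfy it. For general weights, Freud \cite{Fr} bounded Ces\`aro means through the Christoffel-Darboux formula and Christoffel functions. His idea gives one order of decay in the $L^2$ sense. The endpoints in (I) need slightly more. We obtain it from a power saving in the growth of orthonormal polynomials, valid for all doubling measures (Lemma~\ref{window}). For weights bounded above and below, such a saving is due to Nazarov and nearly extremal growth to Denisov, see \cite{Den}; related results are in \cite{Bes}.

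Section~\ref{sec-prel} contains auxiliary facts and the kernel estimates which replace \eqref{loc}. The needlets are described in \S\ref{sec-need}. The decomposition theorems are proved in \S\ref{sec-spaces} and their sharpness in \S\ref{sec-sharp}. The longer auxiliary proofs are collected in the appendix, \S\ref{sec-app}.

Norms $\|\cdot\|_p$ and inner products refer to $\mu$, and $\|(f_j)\|_{p,q}:=\|(\sum_j|f_j|^q)^{1/q}\|_p$, with the usual change for $q=\infty$. We write $\tONE_I:=\mu(I)^{-1/2}\ONE_I$. Further, $\Pi_n$ and $\cT_n$ are the algebraic and trigonometric polynomials of degree at most $n$, and $T_n$ is the Chebyshev polynomial. Positive constants $c$ may change from line to line, and $\sim$ denotes two-sided bounds.

\section{Preliminaries}\label{sec-prel}

\subsection{Maximal inequalities}
We identify $f(x)$ with $f(\cos\theta)$, and $\mu$ with an even doubling measure on the circle. Lengths of intervals are measured in $\theta$, and $|\theta|$ is the distance from $\theta$ to $2\pi\mathbb Z$. Doubling implies that for some $\varrho>0$
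\begin{equation}\label{rev}
\mu(I')\le c(|I'|/|I|)^\varrho\mu(I)\quad\text{for intervals }I'\subset I.
\end{equation}
Let $\cM_tf(x):=\sup_{I\ni x}(\mu(I)^{-1}\int_I|f|^td\mu)^{1/t}$. The Fefferman-Stein inequality \cite{St} reads
\begin{equation}\label{FS}
\|(\cM_tf_j)\|_{p,q}\le c\|(f_j)\|_{p,q},\qquad 0<t<\min\{p,q\},\ p<\infty.
\end{equation}
The next lemma is a standard inequality of Peetre type; compare \cite{MT1}.

\begin{lemma}\label{peetre}
Let $t>0$, $M\ge D'/t$ and $P\in\cT_{An}$ with $A$ fixed. Then
$$P^*(\theta):=\sup_\phi|P(\phi)|(1+n|\theta-\phi|)^{-M}\le c\cM_tP(\theta).$$
\end{lemma}

So $\|P^*\|_p\le c\|P\|_p$ for large $M$. For any partition into intervals $I$ of length $\sim1/n$ it follows that
\begin{equation}\label{MZ}
\sum_I\mu(I)\sup_I|P|^2\le c\|P\|_2^2,\qquad |P(x)|\le cV_n(x)^{-1/p}\|P\|_p.
\end{equation}
Moreover, if $\chi\in C_c^\infty(\mathbb R)$, the Fourier multiplier $\chi(k/n)$ sends $P$ to a function bounded by $cP^*$. It is therefore bounded on $\cT_{An}$ in the norm $\|\cdot\|_2$.

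Symmetrized powers of the Fej\'er kernel give, for all $x$ and $M$, a real polynomial
\begin{equation}\label{Theta}
\Theta\in\Pi_n,\qquad\Theta(x)=1,\qquad|\Theta(y)|\le c(1+nd(x,y))^{-M}.
\end{equation}
By \eqref{MZ} and \eqref{Theta}, $K_n(x,y):=\sum_{k\le n}\PP_k(x)\PP_k(y)$ satisfies $K_n(x,x)\sim1/V_n(x)$.

\subsection{Quadrature formula and subdivisions}
Let $\cX_j$ be the set of zeros of $\PP_{2^{j+1}}$. The Gaussian quadrature $\sum_{\xi\in\cX_j}\cc_\xi f(\xi)$ is exact on $\Pi_{2^{j+2}-1}$, and $\cc_\xi=1/K_{2^{j+1}-1}(\xi,\xi)$. Mastroianni and Totik \cite{MT2} proved that for a doubling measure, consecutive zeros of $\PP_N$ are at $d$-distance $\sim1/N$, and the extreme zeros are within $c/N$ of $\pm1$. Hence the midpoints between the nodes divide $[-1,1]$ into intervals $I_\xi\ni\xi$ with
$$|I_\xi|\sim2^{-j},\qquad\mu(I_\xi)\sim\cc_\xi\sim V_{2^j}(\xi).$$
We also use the partition $\cQ_j$ of $[-1,1]$ into $2^j$ closed intervals of equal $d$-length.

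\subsection{Kernels induced by orthogonal polynomials}
We write $L_nf$ for the action of the kernel \eqref{Ln} on $f$. Note that
$$L_n=\sum_k\Delta_kK_k,\qquad\Delta_k:=\hm(k/n)-\hm((k+1)/n),$$
where $|\Delta_k|\le c/n$ and $|\Delta_k-\Delta_{k-1}|\le c/n^2$.

\begin{theorem}\label{ker1}
For every doubling $\mu$ there is $\eps>0$ such that the following hold for every cutoff, with $n=2^{j-1}$.

$(a)$ For all $y$ and $\delta\ge0$,
$$\sum_{I\in\cQ_j,\ d(I,y)\ge\delta}\mu(I)\sup_I|L_n(\cdot,y)|^2\le c(1+n\delta)^{-2-2\eps}V_n(y)^{-1}.$$

$(b)$ Let $k\ge1$, let $U,W\in\cQ_{j-k+1}$ be disjoint, and let $x_I\in I$, $y_J\in J$. Then the matrix
\begin{equation}\label{tIJ}
t_{IJ}:=\mu(I)^{1/2}L_n(x_I,y_J)\mu(J)^{1/2},\qquad I,J\in\cQ_j,\ I\subset U,\ J\subset W,
\end{equation}
has norm at most $c2^{-k}$ on $\ell^2$.
\end{theorem}

For $\kappa>0$, let $\mathcal C^\kappa$ be the class of $h$ such that $h(\cos\theta)$ is in the H\"older-Zygmund class of order $\kappa$. Equivalently, the uniform distance from $h$ to $\Pi_m$ is $O(m^{-\kappa})$.

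\begin{theorem}\label{ker2}
Let $d\mu=hw_{\alpha,\beta}\,dx$ with $\alpha,\beta>-1$, $h\in\mathcal C^\kappa$ and $\min h>0$. Then for all $M$ and $\kappa'<\kappa$,
$$|L_n(x,y)|\le\frac c{\sqrt{V_n(x)V_n(y)}}\Big(\frac1{(1+nd(x,y))^M}+\frac{n^{-\kappa'}}{(1+nd(x,y))^2}\Big).$$
\end{theorem}

The following lower bound is proved in \cite{KPX} for Jacobi weights.

\begin{proposition}\label{lower}
Let $0<u<u'$. Then $\sum_{un\le k\le u'n}\PP_k(x)^2\ge c/V_n(x)$ for all $x$ and all large $n$. The constants depend only on $u,u'$ and \eqref{doub}.
\end{proposition}

These statements and Lemma~\ref{peetre} are proved in the appendix.

\subsection{Distributions}
Let $\cD:=C^\infty[-1,1]$. By \eqref{MZ}, $\|\PP_k\|_\infty$ grows at most polynomially. By the inequalities of Jackson and Markov, $\cD$ is therefore the space of series $\sum a_k\PP_k$ with rapidly decreasing coefficients. Its dual $\cD'$ is the space of such series with polynomially bounded coefficients $a_k=\ip{f,\PP_k}$.

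\section{Construction of needlets}\label{sec-need}

As in \cite{KPX}, let $\ha,\hb$ be cutoffs without zeros on $[3/5,5/3]$ such that
$$\overline{\ha(t)}\,\hb(t)+\overline{\ha(2t)}\,\hb(2t)=1,\qquad t\in[1/2,1].$$
Every cutoff $\ha$ without zeros on $[3/5,5/3]$ has such a companion. Put $\Phi_0(x,y)=\Psi_0(x,y):=\PP_0(x)\PP_0(y)$. For $j\ge1$ let $\Phi_j$ and $\Psi_j$ be the kernels $L_{2^{j-1}}$ generated by $\ha$ and $\hb$. Their action on $f\in\cD'$ is denoted by $*$. The needlets are
$$\ph_\xi:=\cc_\xi^{1/2}\Phi_j(\cdot,\xi),\qquad\psi_\xi:=\cc_\xi^{1/2}\Psi_j(\cdot,\xi),\qquad\xi\in\cX_j,$$
and $\cX$ is the disjoint union of the $\cX_j$.

If $u_\xi$ grows at most polynomially in $2^j$, then $\sum u_\xi\psi_\xi$ converges in $\cD'$, because $\ip{\psi_\xi,\phi}=O(2^{-Mj})$ for $\phi\in\cD$ and all $M$. Exactness of the quadrature gives
\begin{equation}\label{repr}
f=\sum_j\Psi_j*\overline\Phi_j*f=\sum_{\xi\in\cX}\ip{f,\ph_\xi}\psi_\xi,\qquad f\in\cD'.
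\end{equation}

\begin{lemma}\label{conc}
Either $\ph_\xi=\psi_\xi=0$, or $\tONE_{I_\xi}\le c\cM_t\psi_\xi$ for $0<t\le2$.
\end{lemma}

\begin{proof}
For large $j$, Proposition~\ref{lower} gives $\|\psi_\xi\|_2\ge c$. By Theorem~\ref{ker1}(a), a fixed proportion of this norm comes from $B_\xi(C2^{-j})$, with $C$ a large constant. On that interval $|\psi_\xi|\le c\mu(I_\xi)^{-1/2}$. So the mean of $|\psi_\xi|^t$ over it is at least $c\mu(I_\xi)^{-t/2}$.

For the finitely many remaining $\xi$ it suffices that $\psi_\xi\ne0$. Since $\PP_k$ and $\PP_{k+1}$ have no common zero, this can fail only when $j=1$ and $\PP_1(\xi)=0$. Then $\ph_\xi=0$ too.
\end{proof}

\section{Triebel-Lizorkin and Besov spaces}\label{sec-spaces}

Let $s\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ for $F$-spaces. The spaces $F^{sq}_p,B^{sq}_p\subset\cD'$ are defined by the quasi-norms
$$\|f\|_{F^{sq}_p}:=\|(2^{sj}\Phi_j*f)\|_{p,q},\qquad\|f\|_{B^{sq}_p}:=\big\|(2^{sj}\|\Phi_j*f\|_p)\big\|_{\ell^q}.$$
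The spaces $f^{sq}_p,b^{sq}_p$ of sequences $\{u_\xi\}_{\xi\in\cX}$ are defined by the same formulas with $\sum_{\xi\in\cX_j}|u_\xi|\tONE_{I_\xi}$ in place of $\Phi_j*f$. Put $S_\ph f:=\{\ip{f,\ph_\xi}\}$ and $T_\psi u:=\sum u_\xi\psi_\xi$. We consider three assertions.

\begin{itemize}
\item[(F)] $S_\ph:F^{sq}_p\to f^{sq}_p$ and $T_\psi:f^{sq}_p\to F^{sq}_p$ are bounded, $T_\psi\circ S_\ph=Id$, and $F^{sq}_p$ does not depend on $\ha$. Thus $\|f\|_{F^{sq}_p}\sim\|S_\ph f\|_{f^{sq}_p}$ for $f\in\cD'$.
\item[(F$'$)] $\|f\|_{F^{sq}_p}\sim\|(\sum_j2^{sjq}\sum_{\xi\in\cX_j}|\ip{f,\ph_\xi}\psi_\xi|^q)^{1/q}\|_p$.
\item[(B)] The analogue of (F) holds for $B^{sq}_p$ and $b^{sq}_p$, and
$$\|f\|_{B^{sq}_p}\sim\Big(\sum_j2^{sjq}\Big[\sum_{\xi\in\cX_j}\|\ip{f,\ph_\xi}\psi_\xi\|_p^p\Big]^{q/p}\Big)^{1/q}.$$
\end{itemize}

Our main results are the next two theorems. In both, $s$ is arbitrary.

\begin{theorem}\label{main1}
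Let $\mu$ be doubling, $\dim\mu\le D$ and $\tau(p)\le1/D$. Then {\rm(B)} holds for all $q$. If also $\tau(q)\le1/D$, then {\rm(F)} and {\rm(F$'$)} hold.
\end{theorem}

\begin{theorem}\label{main2}
Let $\mu$ be as in Theorem~\ref{ker2}, $D:=\max\{1,2\alpha+2,2\beta+2\}$ and $D\tau(p)<\kappa+3/2$. Then {\rm(F)} and {\rm(B)} hold for all $q$. If also $D\tau(q)<\kappa+3/2$, then {\rm(F$'$)} holds.
\end{theorem}

We need a lemma, proved in the appendix, which combines estimates at different scales. Principles of this kind go back to Seeger \cite{See}.

\begin{lemma}\label{vect}
Let $k\ge0$ and $p<\infty$. For $j\ge k$, let $B_j$ map the step functions on $\cQ_j$ into themselves. Assume that $|B_j(u+v)|\le c(|B_ju|+|B_jv|)$ and that $\|B_ju\|_r\le\|u\|_r$ for $r=p$ and $r=q$. Assume also that on each $U\in\cQ_{j-k}$, $B_ju$ depends only on the values of $u$ on $U$ and its neighbors. Then
$$\|(B_ju_j)\|_{p,q}\le c(k+1)^c\|(u_j)\|_{p,q}.$$
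\end{lemma}

\begin{proposition}\label{synth}
Given a cutoff and numbers $u_\xi$, put for $j\ge1$, with sums over $\xi\in\cX_j$,
$$U_j:=\sum|u_\xi|\ONE_{I_\xi},\quad G_j:=\sum\cc_\xi u_\xi L_{2^{j-1}}(\cdot,\xi),\quad G_j^\sharp:=\Big(\sum|\cc_\xi u_\xi L_{2^{j-1}}(\cdot,\xi)|^q\Big)^{1/q}.$$
Under the hypotheses made in either theorem for {\rm(B)}, {\rm(F)} and {\rm(F$'$)}, respectively,
$$\|G_j\|_p\le c\|U_j\|_p,\qquad\|(G_j)\|_{p,q}\le c\|(U_j)\|_{p,q},\qquad\|(G^\sharp_j)\|_{p,q}\le c\|(U_j)\|_{p,q}.$$
\end{proposition}

\begin{proof}
Let $n=2^{j-1}$. After splitting $\cX_j$ into boundedly many parts, we may assume that each $J\in\cQ_j$ carries at most one node $y_J=\xi$. Put $u_J:=\cc_\xi u_\xi/\mu(J)$, and $u_J:=0$ if there is no node. The step function $u=\sum u_J\ONE_J$ satisfies $|u|\le c\cM_tU_j$. Let $x_I$ be a point where $|G_j|$, or $G_j^\sharp$, is largest on $I\in\cQ_j$. By \eqref{FS} it suffices to bound
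$$A_ju:=\sum_I\ONE_I\sum_JL_n(x_I,y_J)\mu(J)u_J$$
and the operator $A_j^\sharp$ in which the inner sum is replaced by the $\ell^q$ norm of its terms.

Let $A_{j,k}$ and $A^\sharp_{j,k}$ retain the pairs $(I,J)$ for which $k$ is the least integer such that the ancestors of $I$ and $J$ in $\cQ_{j-k}$ intersect. Put $R:=2^k$. For $k=0$ these operators are bounded on every $L^r$, since $|t_{IJ}|\le c$. For $k\ge1$ they consist of blocks $U\times W$ as in Theorem~\ref{ker1}(b), where $U$ and $W$ have intersecting parents. Each interval occurs in boundedly many blocks, so it is enough to estimate one block.

In the variables $\wt u_J:=\mu(J)^{1/2}u_J$ the block is the matrix $t$ of \eqref{tIJ}, and
$$\|u\|_r=\|(\mu(J)^{1/r-1/2}\wt u_J)\|_{\ell^r}.$$
For $D'>D$ we have $\mu(U)\sim\mu(W)\le cR^{D'}\mu(I)$ whenever $I\in\cQ_j$ lies in $U\cup W$. By H\"older's inequality, the norm of the block on $L^r$ is at most
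\begin{equation}\label{block}
cR^{D'\tau(r)}\|t\|_{\ell^r\to\ell^2}\quad(r\le2),\qquad cR^{D'\tau(r)}\|t\|_{\ell^2\to\ell^r}\quad(r\ge2).
\end{equation}
The same is true for $A_{j,k}^\sharp$, with $t\wt u$ replaced by $(\|(t_{IJ}\wt u_J)_J\|_{\ell^q})_I$.

\emph{Case 1: Theorem~\ref{main1}.} By Theorem~\ref{ker1}, $\|t\|_{\ell^2\to\ell^2}\le c/R$, and the rows and columns of $t$ have $\ell^2$ norms at most $cR^{-1-\eps}$. By interpolation, \eqref{block} is at most
$$cR^{D'\tau(r)-1-\eps\min\{1,2\tau(r)\}}.$$
If $\tau(r)\le1/D$ and $D'$ is close to $D$, the exponent is negative.

For $A^\sharp_{j,k}$ consider the map $\wt u\mapsto(t_{IJ}\wt u_J)$. For $r\le2$ it has norm at most $cR^{-1-\eps}$ from $\ell^r$ to $\ell^2_I(\ell^r_J)$, by Minkowski's inequality. For $r\ge2$ it has the same bound from $\ell^2$ to $\ell^r_I(\ell^{r'}_J)$, by interpolation between $r=2$ and $r=\infty$. Changing the inner norm to $\ell^q$ costs at most $R^{(\tau(q)-\tau(r))_+}$. So the norm on $L^r$ is at most $cR^{D'\max\{\tau(r),\tau(q)\}-1-\eps}$, again a negative power.

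Summation over $k$ gives the first inequality. Lemma~\ref{vect} followed by summation over $k$ gives the other two.

\emph{Case 2: Theorem~\ref{main2}.} Now $|t_{IJ}|\le t_*:=c(R^{-M}+n^{-\kappa'}R^{-2})$ with $M$ as large as we please. The pairs $(j,k)$ for which the first term dominates are handled as in Case 1.

For the other pairs, let $\bar p:=\max\{p,p'\}$ if $p\ge1$ and $\bar p:=\infty$ otherwise. If $I$ is the $i$th interval from the nearer end of $U$, the form of the weight gives $\mu(I)\ge c\mu(U)R^{-D}i^{D-1}$. Hence
$$\mu(U)^{\tau(p)}\big\|(\mu(I)^{-\tau(p)})_{I\subset U}\big\|_{\ell^{\bar p}}\le c(k+1)R^{\max\{D\tau(p),1/2\}},$$
and likewise for $W$. Use $|(t\wt u)_I|\le t_*\|\wt u\|_{\ell^{\min\{1,p\}}}$ and H\"older's inequality in $I$ and in $J$. This bounds the norm of the block on $L^p$ by
$$c(k+1)t_*R^{1/2+\max\{D\tau(p),1/2\}}.$$
For $A_{j,k}^\sharp$ there is an extra factor $R^{(1/q-1/\min\{1,p\})_+}$, which is absorbed by including $D\tau(q)$ in the maximum. Here $t_*\le cn^{-\kappa'}R^{-2}$ and $R\le2n$. So for $\kappa'$ close to $\kappa$, these norms are at most $c2^{-\eta j}$ with $\eta>0$. They can be summed over $k\le j$ and over $j$ by the triangle inequality for the power $\min\{1,p,q\}$.
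\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
We follow the scheme of \cite{FJ,KPX}. Since $\ip{f,\ph_\xi}=\cc_\xi^{1/2}\overline\Phi_j*f(\xi)$, Lemma~\ref{peetre} gives
$$\sum_{\xi\in\cX_j}|\ip{f,\ph_\xi}|\tONE_{I_\xi}\le c\cM_t(\overline\Phi_j*f).$$
So $S_\ph$ is bounded on the spaces defined by $\overline{\ha}$.

Let $\Phi^1_j$ be generated by any other cutoff $\ha_1$. For $\xi\in\cX_l$ we have $\Phi^1_j*\psi_\xi=0$ if $|j-l|\ge2$. Otherwise, apart from the trivial terms with $j=0$ or $l=0$,
$$\Phi_j^1*\psi_\xi=\cc_\xi^{1/2}L_{2^{l-1}}(\cdot,\xi),\qquad\hm(t)=\ha_1(2^{l-j}t)\hb(t).$$
Apply Proposition~\ref{synth} to the numbers $2^{sl}\cc_\xi^{-1/2}u_\xi$. It shows that $T_\psi$ is bounded into the spaces defined by $\ha_1$. By \eqref{repr}, the norm defined by $\ha_1$ is dominated by the norm defined by $\overline{\ha}$. Both cutoffs are arbitrary, so all these norms are equivalent. This proves (F) and the first part of (B).

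The right side of (F$'$) is at most $c\|S_\ph f\|_{f^{sq}_p}$ by the estimate for $G_j^\sharp$. It is at least $c\|S_\ph f\|_{f^{sq}_p}$ by Lemma~\ref{conc} and \eqref{FS}. Finally, the estimate for $G_j$ and Lemma~\ref{conc} give $\|\psi_\xi\|_p\sim\|\tONE_{I_\xi}\|_p$ unless $\ph_\xi=\psi_\xi=0$. This completes (B).
\end{proof}

\section{Sharpness of the conditions}\label{sec-sharp}

\begin{theorem}\label{sharp}
Fix $\ha,\hb$ and $s$.

$(a)$ Let $D\ge1$ and $D\tau(p)>1$. There is a weight $w\sim w_{D/2-1,-1/2}$ for which $T_\psi$ is unbounded from $b^{sq}_p$ to $B^{sq}_p$ and from $f^{sq}_p$ to $F^{sq}_p$, for every $q$.

$(b)$ Let $D\ge1$ and $D\tau(q)>1$. There is a doubling measure with $\dim\mu\le D$ for which $T_\psi$ is unbounded from $f^{sq}_p$ to $F^{sq}_p$, for every $p<\infty$.

$(c)$ Let $\alpha,\beta,\kappa,D$ be as in Theorem~\ref{main2}, and let $D\tau(p)>\kappa+3/2$. Then the conclusion of $(a)$ holds for a weight $hw_{\alpha,\beta}$ with $h\in\mathcal C^\kappa$ and $1/2\le h\le3/2$.
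\end{theorem}

In this section $\hm:=\ha\hb$ and $n$ is a power of two. Fix an interval $I_0\subset[1/2,2]$ such that $|\Delta_k|\ge c/n$ when $k/n\in I_0$ and $n$ is large.

Take finitely many levels $j\ge1$, any two differing by at least 2, and polynomials $P_j\in\Pi_{2^{j+1}}$. Put $u_\xi:=2^{-sj}\cc_\xi^{1/2}P_j(\xi)$ on these levels and $u_\xi:=0$ on the others. The quadrature gives $2^{sj}\Phi_j*T_\psi u=L_{2^{j-1}}P_j$. So by Lemma~\ref{peetre}, boundedness of $T_\psi$ on $f^{sq}_p$ implies
\begin{equation}\label{nec}
\|(L_{2^{j-1}}P_j)\|_{p,q}\le c\|(P_j)\|_{p,q}.
\end{equation}
Using a single level, boundedness on $f^{sq}_p$ or on $b^{sq}_p$ implies that
$$\cN_p(n):=\sup_{P\in\Pi_{4n}}\|L_nP\|_p/\|P\|_p$$
is bounded. If $V_n(x_0)\sim n^{-D}$ and $P\in\Pi_{4n}$, then
\begin{equation}\label{Np}
\cN_p(n)\ge cn^{D\tau(p)-D/2}\times
\begin{cases}|L_nP(x_0)|/\|P\|_p,&p>2,\\ \|L_n(\cdot,x_0)\|_p,&p<2.\end{cases}
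\end{equation}
The first line follows from \eqref{MZ}. For the second, take $\Theta$ from \eqref{Theta} at $x_0$. Let $K\in\Pi_{2n}$ represent evaluation at $x_0$ on $\Pi_{2n}$ in $L^2(\Theta^2d\mu)$. Then $L_n(\Theta^2K)=L_n(\cdot,x_0)$. Also $\|\Theta K\|_2^2=(\Theta K)(x_0)\le cn^{D/2}\|\Theta K\|_2$. Hence
$$\|\Theta^2K\|_p\le\|\Theta\|_{1/\tau(p)}\|\Theta K\|_2\le cn^{D/2-D\tau(p)}.$$

\begin{proof}[Proof of Theorem~\ref{sharp}$(a)$]
\emph{The weight.} Let $\eta>0$ be small. Put $n_0=1$. Choose $n_i=2N_i+1\ge(10n_{i-1})^i$ so that $N_i/n\in I_0$ for some power of two $n$. Define
$$\lambda_k:=\Big(\frac{N_i+n_{i-1}}{|k-n_i|+n_{i-1}}\Big)^{1-\eta}\quad\text{on the $i$th bump }|k-n_i|\le N_i,$$
and $\lambda_k:=1$ elsewhere. Put $g_k:=((k+1)^{D-1}\lambda_k)^{1/2}$. Then $\sum_{l<k}g_l^2\le ck^D$.

By Verblunsky's theorem \cite{Sim}, there is an even probability measure $\mu$ on the circle with Verblunsky coefficients $\alpha_k:=(g_k^2-g_{k+1}^2)/(g_k^2+g_{k+1}^2)$. Let $\phi_k$ be its orthonormal polynomials and $u_k(\theta):=e^{-ik\theta/2}\phi_k(e^{i\theta})$. Put $\ell_k:=\log(g_{k+1}/g_k)$ and $v_k:=e^{i\theta/2}u_k$. The Szeg\H o recursion becomes
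\begin{equation}\label{szego}
u_{k+1}=e^{\ell_k}\re v_k+ie^{-\ell_k}\im v_k,\qquad u_0=1.
\end{equation}
In particular $\phi_k(1)=g_k$. We claim that for $0<\theta\le\pi$, with $W_k:=(\theta+\frac1{k+1})^{-(D-1)/2}$,
\begin{equation}\label{claim}
|u_k|\sim W_k\ \text{ if }\lambda_k=1,\qquad|\im u_k|\le cW_k\ \text{ for all }k.
\end{equation}
Write $u_k=g_kX_k+iY_k/g_k$, so that
$$X_{k+1}=X_k\cos\tfrac\theta2-g_k^{-2}Y_k\sin\tfrac\theta2,\qquad Y_{k+1}=g_k^2X_k\sin\tfrac\theta2+Y_k\cos\tfrac\theta2.$$
As long as $|X_l|\le2$ for $l<k$, these give $|Y_k|\le c\theta k^D$ and $|X_k-1|\le c(k\theta)^2$. So \eqref{claim} holds for $k\le c_1/\theta$, with $c_1$ small. Let $k_0$ be the largest such $k$ with $\lambda_k=1$. Then $k_0+1\sim1/\theta$.

Only boundedly many bumps to the right of $k_0$ have $n_{i-1}<1/\theta$. In each of them consider the window $|k-n_i|\le r$, where $r:=\min\{N_i,\lceil1/\theta\rceil\}\sim1/\theta$. Let $g:=g_{n_i-r}\sim g_{n_i+r}$. On the window $g_k\ge cg$ and $\sum g_k^2/g^2\le c/\theta$. Each step multiplies the vector $(gX_k,Y_k/g)$ by a matrix with determinant 1 and norm at most $1+c\theta g_k^2/g^2$. So its length stays comparable to $|u_{n_i-r}|$. Thus $|\im u_k|\le c|u_{n_i-r}|$ on the window, and $|u_{n_i+r}|\sim|u_{n_i-r}|$.

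The remaining indices $k\ge k_0$ form boundedly many intervals. The $i$th bump contributes to $\ell_k$ a term which is monotone on each side of $n_i$ and bounded by $c/(|k-n_i|+n_{i-1})$. Hence on each of these intervals
$$\sup|\ell_k|+\sum|\ell_{k+1}-\ell_k|+\sum\ell_k^2\le c\theta.$$
With the Pr\"ufer variable $\omega_k:=v_k/\overline{v_k}$, formula \eqref{szego} gives
$$\log|u_{k+1}/u_k|=\ell_k\re\omega_k+O(\ell_k^2),\qquad\omega_{k+1}=e^{i\theta}\omega_k+O(|\ell_k|).$$
Summation by parts yields $(e^{i\theta}-1)\sum\ell_k\omega_k=O(\theta)$ over any subinterval. So $|u_k|$ changes by a bounded factor, and \eqref{claim} follows.

Since $|\phi_k|^{-2}d\theta/2\pi\to\mu$ weakly \cite{Sim}, we get $d\mu\sim|\theta|^{D-1}d\theta$. On $[-1,1]$ this is a weight $w\sim w_{D/2-1,-1/2}$, and $V_n(1)\sim n^{-D}$.

\emph{The lower bound.} Put $y_l:=\im u_{2l+1}$. Since $u_{2l+1}$ is orthogonal to $e^{i\nu\theta}$ for half-integers $|\nu|<l$, the $y_l$ are mutually orthogonal. Also $\|y_l\|_2^2=(1+\alpha_{2l})/2\sim1$. The Christoffel-Darboux formula on the circle gives $\sin(\theta/2)K_l(\cos\theta,1)=g_{2l+1}y_l$. Therefore
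$$G:=\sin(\theta/2)L_n(\cdot,1)=\sum_l\Delta_lg_{2l+1}y_l,\qquad\|G\|_2\le cn^{D/2-1}.$$
Take $k=N_i$ with $k/n\in I_0$ and $i$ large, so that $g_{2k+1}\ge cn^{D/2-\eta}$. Then $P:=\sin(\theta/2)y_k\in\Pi_{k+1}$ satisfies
$$|L_nP(1)|=\Big|\int Gy_k\,d\mu\Big|\ge cn^{D/2-1-\eta}.$$

If $p>2$, then \eqref{claim} gives $\|P\|_p\le cn^{(D\tau(p)-3/2)_+}\log n$. By \eqref{Np},
$$\cN_p(n)\ge cn^{\min\{D\tau(p)-1,1/2\}-\eta}/\log n.$$

If $p<2$, put $1/r:=1/2-\vartheta\tau(p)$. Choose $\vartheta\in(0,1)$, depending only on $D$ and $p$, so small that $r>0$ and $(D-1)(r/2-1)<1$. Then $\|y_k\|_r\le c$ by \eqref{claim}. H\"older's inequality gives $cn^{D/2-1-\eta}\le\|G\|_p^\vartheta\|G\|_2^{1-\vartheta}$. By \eqref{Np}, $\cN_p(n)\ge cn^{D\tau(p)-1-\eta/\vartheta}$.

In both cases $\cN_p$ is unbounded when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}$(b)$]
We use a Riesz product. Integrals without $d\mu$ are means over the circle. Apply the preceding proof with $q$ in place of $p$. For each $i$ it gives $n$ and $P\in\Pi_{4n}$ such that $\|P\|_q<1$ and $\|Q\|_q>i$, where $Q=L_nP$. These inequalities persist under small weak perturbations of the measure. Approximate $|\phi_J|^{-2}$ uniformly, with $J$ large and $\lambda_J=1$. We may then assume that the weight is an even trigonometric polynomial $v$ with
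$$\int v=1,\qquad v\sim(|\theta|+1/J)^{D-1},$$
where the constants do not depend on $i$.

Let $q<\infty$ first. Choose real trigonometric polynomials $F\ge|P|^q$ and $G\le|Q|^q$ with $\int Fv<1$ and $\int Gv>i^q$. Choose also a large integer $N$, depending on $i,F,G$. Form a sequence $v_1,v_2,\dots$ whose $i$th group consists of $N$ copies of the $i$th weight $v$. Put
$$\Omega_t(\theta):=\prod_{l\le t}v_l(M_l\theta),$$
where the powers of two $M_{t+1}\ge4M_t$ are chosen successively, each sufficiently large. If $A$ is a trigonometric polynomial of degree less than $M$, then $\int A(\theta)B(M\theta)=\int A\int B$. So $\Omega_td\theta/2\pi$ converges weakly to a probability measure $\mu$. We can also make the moments of $\mu$ and $\Omega_t$ agree up to any order prescribed after $M_t$ has been chosen.

\emph{The dimension.} Let $r_0=\pi$. After $M_t$, choose $r_t\le r_{t-1}/(t+1)$ so that $\Omega_t$ varies by a factor at most 2 on arcs of radius $r_t$. By the Riemann-Lebesgue lemma we may require that
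$$\Big|\int_B(\Omega_{t+1}-\Omega_t)\Big|\le4^{-t-1}\int_B\Omega_t$$
for all arcs $B$ of radius at least $r_t/2$. Then for $r_t\le r\le r_{t-1}$,
$$\mu(B_\theta(r))\sim\Omega_{t-1}(\theta)\int_{B_\theta(r)}v_t(M_t\,\cdot).$$
So \eqref{doub} holds with exponent $D$ and a uniform constant $c_2$ for radii in $[r_t,r_{t-1}]$. For general radii $r<r'$ the constant is $c_2^{l+1}$, where $l$ is the number of $r_t$ between them. Since $r'/r\ge l!$, we obtain $\dim\mu\le D$.

\emph{Failure of \eqref{nec}.} Let $t$ belong to the $i$th group, and put $M:=M_t$ and $m:=\deg\Omega_{t-1}$. Let $P=\sum_{k\le4n}P^{(k)}$ be the orthogonal expansion of $P$ with respect to $v$. The function $(P^{(k)}v)(M\theta)$ has no frequencies of modulus less than $kM$. Therefore $P^{(k)}(M\theta)\in\Pi_{kM}$ is $\mu$-orthogonal to $\Pi_{kM-m-1}$. It follows that, for $M$ large,
$$\|L_{nM}[P(M\cdot)]-Q(M\cdot)\|_2\le\frac{cm}{nM}\sum_k\|P^{(k)}\|_\infty\le\frac1N.$$
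So outside a set of measure $1/N$, all $N$ of these errors are at most 1.

Within the group, the functions $F(M_t\theta)$ are uncorrelated with respect to $\mu$ and have mean $\int Fv$. The same holds for $G$. By Chebyshev's inequality, for $N$ large,
$$\Big\|\Big(\frac1N\sum_t|P(M_t\cdot)|^q\Big)^{1/q}\Big\|_p\le2\quad\text{for all }p\le i,$$
while $\frac1N\sum_t|Q(M_t\theta)|^q\ge i^q$ on a set of measure at least $3/4$. So the ratio of the two sides of \eqref{nec} is at least $ci-c'$, which is unbounded.

If $q=\infty$, then $|P|<1$ and $F$ is not needed. Choose $q_1<\infty$ with $\int|Q|^{q_1}v>i^{q_1}$, and take $G\le|Q|^{q_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}$(c)$]
Choose $x_0\in\{-1,0,1\}$ with $V_n(x_0)\sim n^{-D}$. For a large integer $A$, put
$$h(\cos\theta):=1+\frac{\sin^{2A}\theta}{w_{\alpha,\beta}(\cos\theta)|\sin\theta|}\sum_i\pm l_i^{-\kappa}\cos l_i\theta.$$
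If $l_1$ is large and the $l_i$ increase rapidly, then $h\in\mathcal C^\kappa$ and $1/2\le h\le3/2$.

Suppose that $i-1$ terms have been chosen, and let $\PP_k$ be orthonormal for the resulting weight. Their leading coefficients are $\sim2^k$, by comparison with the Jacobi weight. By Proposition~\ref{lower}, for large $n$ there is $k$ with $k/n\in I_0$ and $\PP_k(x_0)^2\ge cn^{D-1}$. Put $l_i:=2k+1+2A$.

The $i$th term adds the measure $\pm l_i^{-\kappa}\sin^{2A}\theta\cos l_i\theta\,d\theta$. This measure annihilates $\Pi_{2k}$ and gives $\PP_k\PP_{k+1}$ the integral $\pm\gamma$, where $|\gamma|\sim n^{-\kappa}$. The later terms annihilate $\Pi_{2k+1}$. Thus $\PP_0,\dots,\PP_k$ and $\PP_{k+1}\mp\gamma\PP_k$ are orthogonal for the final measure. So $L_n$ on $\Pi_k$ does not depend on the sign, whereas
$$L_n\PP_{k+1}=\hm\big(\tfrac{k+1}n\big)\PP_{k+1}\pm\gamma\Delta_k\PP_k.$$
Let $P:=(1-x^2)^N(x-x_0)^NT_{k+1-3N}$, with $N\ge D+\kappa+2$ a fixed integer. It is bounded, and its $\PP_{k+1}$-coefficient has modulus $\sim1$. For one of the two signs, which we choose,
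$$|L_nP(x_0)|\ge cn^{D/2-3/2-\kappa}.$$
For $p\ge1$, \eqref{Np} and H\"older's inequality now give $\cN_p(n)\ge cn^{D\tau(p)-3/2-\kappa}$.

For $p<1$, put $H:=PL_n(\cdot,x_0)$. Theorem~\ref{ker2} gives $\|H\|_\infty\le cn^{D/2-3/2-\kappa'}$. Since $\|H\|_p^p\ge\|H\|_1\|H\|_\infty^{p-1}$, we get the same lower bound for $\cN_p(n)$ up to an arbitrarily small power of $n$. So $\cN_p$ is unbounded.
\end{proof}

\section{Appendix}\label{sec-app}

\begin{proof}[Proof of Lemma~\ref{peetre}]
The derivative $P'$ is the convolution of $P$ with a kernel bounded by $cn^2(1+n|\theta|)^{-M-2}$. So $(P')^*\le cnP^*$. For $0<\eta<1$ and $B:=B_\phi(\eta/n)$,
$$|P(\phi)|\le\min_B|P|+\frac\eta n\max_B|P'|.$$
By \eqref{doub}, $\min_B|P|^t\le c((1+n|\theta-\phi|)/\eta)^{D'}\cM_tP(\theta)^t$. Hence $P^*\le c_\eta\cM_tP+c\eta P^*$, and we take $\eta$ small.
\end{proof}

For Theorem~\ref{ker1} we work with a doubling measure on the circle, not necessarily even, and write $z=e^{i\theta}$. Let $\cP_k:=\operatorname{span}\{1,\dots,z^k\}$. Let $\phi_k$ be the orthonormal polynomials and $\cK_k(z,\zeta):=\sum_{l\le k}\phi_l(z)\overline{\phi_l(\zeta)}$. The orthogonal projection $E_k$ onto $\cT_k$ has kernel $(z/\zeta)^{-k}\cK_{2k}(z,\zeta)$. By \eqref{MZ}, $\cK_k(\zeta,\zeta)\le c/V_k(\zeta)$.

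Fix an even $\chi\in C^\infty$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. The multiplier $\chi(\cdot/k)$ splits every $P\in\cP_{Ak}$ as
\begin{equation}\label{split}
P=P_1+P_2,\qquad P_1\in\cP_k,\quad P_2\in\operatorname{span}\{z^l:k/2<l\le\deg P\},
\end{equation}
with $\|P_1\|_2+\|P_2\|_2\le c\|P\|_2$.

\begin{lemma}\label{window}
There is $\eps>0$, depending only on \eqref{doub}, such that for $|\zeta|=1$ and $1\le\ell\le k$,
$$H(k,k+\ell):=\sum_{k<l\le k+\ell}|\phi_l(\zeta)|^2\le c(\ell/k)^{2\eps}V_k(\zeta)^{-1}.$$
\end{lemma}

\begin{proof}
Let $\ell\le k/2$. Put $u:=\cK_{k+\ell}(\cdot,\zeta)-\cK_k(\cdot,\zeta)$ and $v:=(z/\zeta)^\ell u$. Split $v-u=P_1+P_2$ as in \eqref{split}. The polynomial $v-P_2=u+P_1$ has its frequencies in $[\ell,k+\ell]$. So it lies in $z^\ell\cP_k$ and is orthogonal to $v$. Hence
$$\|u\|_2=\|v\|_2\le\|P_2\|_2\le c\|v-u\|_2.$$
By the parallelogram law, $y:=(u+v)/2$ satisfies $\|y\|_2^2\le\vartheta\|u\|_2^2$ with a fixed $\vartheta<1$.

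Now $y(\zeta)=\|u\|_2^2=H(k,k+\ell)$. Also $y\in\cP_{k+2\ell}\ominus z^\ell\cP_{k-\ell}$, and the reproducing kernel of this space at $(\zeta,\zeta)$ equals $H(k-\ell,k+2\ell)$. The Cauchy-Schwarz inequality gives
$$H(k,k+\ell)\le\vartheta H(k-\ell,k+2\ell).$$
Iterate this, tripling the length each time, until the length exceeds $k/3$. The final sum is at most $\cK_{2k}(\zeta,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ker1}]
We may assume that $\hm$ is real. Let $\cL:=\sum_k\Delta_kE_k$. Taking even parts gives
$$L_n(\cos\theta,\cos\phi)=\tfrac12\big(\cL(e^{i\theta},e^{i\phi})+\cL(e^{-i\theta},e^{i\phi})\big).$$

(a) If $n\delta$ is bounded, use \eqref{MZ}. So let $n\delta$ be large and, without loss, $\delta\le1/2$. Rotate the measure so that $e^{i\phi}=1$, and put $H:=(n\delta)^{-2\eps}/V_n(1)$. By \eqref{MZ} it suffices to find $G\in\cT_{3n}$ with
\begin{equation}\label{goal}
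|\cL(z,1)|\le c\delta^{-1}|G(z)|\quad\text{for }|\theta|\ge\delta,\qquad\|G\|_2^2\le cH/n^2.
\end{equation}
Put
$$a:=1-\delta,\quad e_k:=z^{-k}\cK_{2k}(z,a),\quad\Lambda_k:=\|e_k\|_2^2=\cK_{2k}(a,a),\quad\Lambda:=\Lambda_{3n}.$$
For $l\le k$, testing against $\cT_l$ shows that $E_le_k=a^{k-l}e_l$. In particular $\ip{e_k,e_l}=a^{k-l}\Lambda_l$. We need two estimates for $n/4\le k\le3n$.

First, $\Lambda_k\sim\Lambda$. Indeed, split $\cK_{6n}(\cdot,a)$ as in \eqref{split} with $P_1\in\cP_{n/2}$, and evaluate at $a$. Since $P_2$ is divisible by $z^{n/4}$, we get $\Lambda\le c(\Lambda_k\Lambda)^{1/2}+ca^{n/4}\Lambda$. The last term is absorbed because $n\delta$ is large.

Second, $|e_k(1)|^2\le cH\Lambda$. Let $l$ descend from $k$ to about $k/2$ in steps of $\ell:=\lceil1/\delta\rceil$. By Lemma~\ref{window},
$$|(E_l-E_{l-\ell})e_k(1)|\le cH^{1/2}\|E_le_k\|_2\le ca^{k-l}(H\Lambda)^{1/2}.$$
These bounds form a geometric series. The last term $|E_le_k(1)|$ is at most $ca^{k/4}(\Lambda/V_n(1))^{1/2}\le c(H\Lambda)^{1/2}$.

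Next we use a form of the Christoffel-Darboux formula familiar from de Branges' theory \cite{dB}. Let $F(z):=(1-az)\cK_{2k}(z,a)$, and let $*$ denote reversal in $\cP_{2k+1}$. The usual formula gives $F=\overline{\phi^*(a)}\phi^*-\overline{\phi(a)}\phi$ with $\phi=\phi_{2k+1}$. Multiplying out,
$$F(z)\overline{F(1)}-F^*(z)\overline{F^*(1)}=(1-a^2)\Lambda_k(1-z)\cK_{2k}(z,1).$$
For $|z|=1$ this yields
$$\cL(z,1)=2\re\Big[\frac{1-az}{(1+a)(1-z)}\sum_k\gamma_ke_k(z)\Big],\qquad\gamma_k:=\Delta_k\overline{e_k(1)}/\Lambda_k.$$
The fraction is bounded for $|\theta|\ge\delta$. So the first part of \eqref{goal} holds with $G:=(1-z^{-1})\sum\gamma_ke_k=G_1+G_2$, where
$$G_1:=\sum(\gamma_k-\gamma_{k-1})e_k,\qquad G_2:=\sum\gamma_{k-1}z^{-k}(\cK_{2k}-\cK_{2k-2})(z,a).$$

Put $t_k^2:=(\Lambda_k-\Lambda_{k-1})/\Lambda$ and $s_k^2:=|\phi_{2k}(1)|^2+|\phi_{2k-1}(1)|^2$. Then $\sum_{k\le3n}t_k^2\le1$, and the two estimates above give
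$$|\gamma_k|\le\frac{cH^{1/2}}{n\Lambda^{1/2}},\qquad|\gamma_k-\gamma_{k-1}|\le\frac c{n\Lambda^{1/2}}\big(s_kt_k+H^{1/2}(t_k^2+n^{-1})\big).$$
Each of the systems $\{z^{-k}\phi_{2k}\}$ and $\{z^{-k}\phi_{2k-1}\}$ is orthonormal. Hence
$$\|G_2\|_2^2\le2\Lambda\sum|\gamma_{k-1}|^2t_k^2\le cH/n^2.$$
Divide the indices into blocks $Z$ of length $\ell$. Lemma~\ref{window} gives $\sum_Zs_k^2\le cH$, and we know that $|\ip{e_k,e_l}|\le a^{|k-l|}\Lambda$. Therefore
$$\|G_1\|_2^2\le c\Lambda\sum_Z\Big(\sum_{k\in Z}|\gamma_k-\gamma_{k-1}|\Big)^2\le cH/n^2.$$
This proves \eqref{goal}.

(b) Put $D_l:=E_l-E_{l-1}$. Multiplication by $z$ is unitary, and $D_{l'}zD_l=0$ for $|l-l'|>1$. Thus
$$z\cL-\cL z=\sum_\pm\sum_l\big(\hm(l/n)-\hm((l\pm1)/n)\big)D_{l\pm1}zD_l$$
has norm at most $c/n$ on $L^2$. Its kernel $(z-\zeta)\cL(z,\zeta)$ belongs to $\cT_{2n+1}$ in each variable. By \eqref{MZ}, the matrix $\mu(I)^{1/2}(z_I-\zeta_J)\cL(z_I,\zeta_J)\mu(J)^{1/2}$ has norm at most $c/n$. Here $z_I$ and $\zeta_J$ are the points of the circle over $x_I$ and $y_J$, each family in a fixed half circle.

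Let $z_0$ be the center of the arc over $U$ which contains the $z_I$, and let $\rho\sim2^k/n$ be its chordal radius. Then $|\zeta_J-z_0|\ge2\rho$. The expansion
$$\frac1{\zeta-z}=\sum_{l\ge0}\frac{(z-z_0)^l}{(\zeta-z_0)^{l+1}}$$
shows that dividing the entries by $z_I-\zeta_J$ multiplies the norm by at most $1/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ker2}]
We may assume that $n$ is large and $\hm$ is real. Put $d\mu_0:=w_{\alpha,\beta}\,dx$, and let $\QQ_k$, $K^0_k$, $L^0_n$ be the polynomials and kernels of $\mu_0$. Write $x=\cos\theta$ and $y=\cos\phi$. A \emph{symbol} is a function $\sigma$, possibly depending on $n$ and other parameters, which stays in a bounded subset of $C_c^\infty(0,\infty)$. A quantity is \emph{negligible} if it is uniformly $O(n^{-M})$ for every $M$.

\emph{Step 1: the Jacobi weight.} We have $x\QQ_k=a_{k+1}\QQ_{k+1}+b_k\QQ_k+a_k\QQ_{k-1}$. By the explicit formulas \cite{Sz}, $a_k-1/2$ and $b_k$ are values of functions analytic near $k=\infty$ and of size $O(k^{-2})$. For a symbol $\sigma$ put
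$$F_\sigma(t,x):=\sum_k\sigma(k/n)\QQ_k(x)e^{-ikt}.$$
By the Cauchy-Schwarz inequality, $|F_\sigma|\le c(n/V_n(x))^{1/2}$. The recurrence gives
$$(x-\cos t)F_\sigma=n^{-1}\sin t\,F_{\sigma_1}+n^{-2}F_{\sigma_2}$$
with new symbols $\sigma_1,\sigma_2$. If $\rho:=\min_\pm|t\pm\theta|$, then $|x-\cos t|\ge c\rho(\rho+|\sin t|)$. Iteration yields
\begin{equation}\label{freq}
|F_\sigma(t,x)|\le c_M(n/V_n(x))^{1/2}(1+n\rho)^{-M}.
\end{equation}
By Parseval's identity, $L_n^0$ satisfies \eqref{loc}.

\emph{Step 2: near the diagonal.} Let $m\sim n^{1/2}$. The functions $h^{\pm1/2}$ are within $cn^{-\eta}$ of $\Pi_m$, for some $\eta\in(0,1/2]$ depending only on $\kappa$. Regard $K_k^0$ as a projection in $L^2(\mu_0)$, and let $K'_k$ be the orthogonal projection onto $h^{1/2}\Pi_k$. Then $(I-K^0_{k+m})K_k'$ and $(I-K'_k)K^0_{k-m}$ have norms at most $cn^{-\eta}$. So, as self-adjoint operators,
$$K^0_{k-m}-cn^{-\eta}\le K_k'\le K^0_{k+m}+cn^{-\eta}.$$
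Since $\sum|\Delta_k|(K^0_{k+m}-K^0_{k-m})\le cm/n$, we get $\|\sum\Delta_kK_k'-L_n^0\|\le cn^{-\eta}$.

The kernel of $\sum\Delta_kK'_k$ is $h(x)^{1/2}L_n(x,y)h(y)^{1/2}$. Let $g\in\Pi_m$ approximate $h^{-1/2}$. The polynomial kernel $L_n(x,y)-g(x)L^0_n(x,y)g(y)$ then has operator norm at most $cn^{-\eta}$. By \eqref{MZ} it is bounded by $cn^{-\eta}(V_n(x)V_n(y))^{-1/2}$.

Fix a small $\eps\le\eta/(2M)$. We have proved the theorem for $nd(x,y)\le n^{2\eps}$.

\emph{Step 3: polynomial factors.} Now let $m:=\lfloor n^{1-\eps}\rfloor$. Choose a real $\wt h\in\Pi_m$ with $\|h-\wt h\|_\infty\le cm^{-\kappa}$, so that $0<c_1\le\wt h\le c_2$. Let $\wt K_k$ be the kernels of $\wt\mu:=\wt h\mu_0$. Fix a symbol $\sigma$ supported in $[1/4,4]$ and equal to 1 on $[1/3,3]$, and put
$$\mathcal W(t,x,y):=\sum_k\sigma(k/n)\wt K_k(x,y)e^{-ikt}.$$
Since $|\sum_{k\ge l}\sigma(k/n)e^{-ikt}|\le cn/(1+n|t|)$ for all $l$, the Cauchy-Schwarz inequality gives
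\begin{equation}\label{size}
|\mathcal W(t,x,y)|\le cn(1+n|t|)^{-1}(V_n(x)V_n(y))^{-1/2}.
\end{equation}
We claim that $\mathcal W$ is negligible unless $t$ is within $n^{\eps-1}$ of one of the four points $\pm\theta\pm\phi$.

Let $J$ be the Jacobi matrix of $\mu_0$, and let $\Gamma_k$ be the section of $\wt h(J)$ with indices $0,\dots,k$. Put $\pi_k:=\sum_l(\Gamma_k^{-1})_{lk}\QQ_l$ and $\gamma_k:=(\Gamma_k^{-1})_{kk}$. The $\pi_k$ are orthogonal for $\wt\mu$, with squared norms $\gamma_k$, and
\begin{equation}\label{CD}
(x-y)\wt K_k(x,y)=a_{k+1}\gamma_{k+1}^{-1}\big(\pi_{k+1}(x)\pi_k(y)-\pi_k(x)\pi_{k+1}(y)\big).
\end{equation}

For $\re\zeta>n/8$, let $J(\zeta)$ be the tridiagonal matrix with indices $|l|\le n/10$ and entries $a_{\zeta+l},b_{\zeta+l}$. It is within $cn^{-2}$ of the self-adjoint contraction $J(\infty)$. On the ellipse $\cos(u+i/m)$, $u\in\mathbb R$, we have $|\wt h|\le c$ by Bernstein's inequality. The distance from $\cos(u+i/m)$ to $[-1,1]$ is at least $c(|\sin u|+1/m)/m$. Cauchy's formula and the resolvent identity give
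$$\|\wt h(J(\zeta))-\wt h(J(\infty))\|\le cn^{-2}m^2\log m=o(1).$$
Let $\Gamma(\zeta)$ be the section $l\le0$ of $\wt h(J(\zeta))$. Since $c_1\le\Gamma(\infty)\le c_2$, the functions $f_l(\zeta):=(\Gamma(\zeta)^{-1})_{-l,0}$ and $1/f_0(\zeta)$ are analytic and uniformly bounded.

For $n/5\le k\le5n$, expand $\Gamma_k^{-1}$ and $\Gamma(k)^{-1}$ in powers of $I-\Gamma/c_2$. Both series converge geometrically. Their terms of order less than $n/(20m)$ have the same last column, because the matrices have bandwidth $m$. So, up to negligible errors,
$$\gamma_k=f_0(k),\qquad\pi_k=\sum_{0\le l\le n/10}f_l(k)\QQ_{k-l}.$$
By Cauchy's estimates, multiplication by $f_l(n\,\cdot)$ or $1/f_0(n\,\cdot)$ preserves symbols supported in $[1/5,5]$. Thus \eqref{freq}, \eqref{CD} and the convolution theorem prove the claim for $(x-y)\mathcal W$. To divide by $x-y$, move $x$ by $O(n^{-C})$ so that $|x-y|\ge n^{-C}$, where $C$ is arbitrarily large. This is harmless, since by Markov's inequality $\partial_x\mathcal W$ is bounded by a fixed power of $n$.

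\emph{Step 4: away from the diagonal.} Let $nd(x,y)>n^{2\eps}$. Write $h=\wt h(1-v)$, so that $\|v\|_\infty\le cm^{-\kappa}$. As kernels with respect to $\wt\mu$,
$$K_k=\sum_{r\ge0}(\wt K_kv)^r\wt K_k.$$
A bounded number of terms represents $K_k$ up to any prescribed power of $1/n$. Fix $r$, and put $x_0=x$, $x_{r+1}=y$ and $x_i=\cos\theta_i$. The $r$th term of $L_n(x,y)$ is
$$\int\sum_k\Delta_k\prod_{i=0}^r\wt K_k(x_i,x_{i+1})\prod_{i=1}^rv(x_i)\,d\wt\mu(x_i).$$
Express each $\wt K_k$ through $\mathcal W$ by Fourier inversion. The sum $\sum\Delta_ke^{ikt}$ is bounded, and it is negligible for $|t|\ge n^{\eps-1}$. Also, $d\wt\mu/V_n$ gives mass $\sim1$ to intervals of length $1/n$. By Step 3, the $r$th term is therefore bounded, up to a negligible error, by
$$\frac{c\|v\|_\infty^rn^{2(r+1)\eps}}{\sqrt{V_n(x)V_n(y)}}\sum\int\ONE_{\{|\omega_0+\dots+\omega_r|\le cn^{\eps-1}\}}\prod_{i=0}^r\frac1{1+n|\omega_i|}\prod_{i=1}^rn\,d\theta_i.$$
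The sum runs over the choices of signs in $\omega_i=\pm\theta_i\pm\theta_{i+1}$.

Extend the integration to the whole circle, and change the signs of $\theta_1,\dots,\theta_{r+1}$ in turn. We may then assume that $\omega_i=\pm t_i$, where $t_i:=\theta_{i+1}-\theta_i$. Let $A$ and $B$ be the sums of the $t_i$ carrying the signs $+$ and $-$. Then $A+B=\pm\phi-\theta$, so $|A+B|\ge d(x,y)$. On the other hand, $|A-B|\le cn^{\eps-1}$ on the domain of integration.

If all signs agree, in particular if $r=0$, the domain is empty. Otherwise $|A|,|B|\ge d(x,y)/3$, and $A$ ranges over a set of measure at most $cn^{\eps-1}$. The convolution powers of $(1+n|t|)^{-1}$ with respect to $n\,dt$ of order at most $r$ are bounded by $c(\log n)^r(1+n|t|)^{-1}$. So the integral is at most $cn^\eps(\log n)^r(nd(x,y))^{-2}$.

Thus the term $r=0$ is negligible. For $r\ge1$ the $r$th term is at most
$$cn^{-r(\kappa-\kappa\eps-6\eps)}(nd(x,y))^{-2}(V_n(x)V_n(y))^{-1/2}.$$
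It remains to take $\eps$ so small that $\kappa-\kappa\eps-6\eps\ge\max\{\kappa',\kappa/2\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Put $N:=\lceil un\rceil$, $\ell:=\lfloor(u'n-N)/2\rfloor$ and $P:=K_N(\cdot,x)$. The set $E:=\{|T_\ell-T_\ell(x)|\le\eta\}$ meets each interval of monotonicity of $T_\ell$ in an interval of length at most $c\sqrt\eta/\ell$. By \eqref{rev} and \eqref{MZ}, $\int_EP^2d\mu\le\frac12\|P\|_2^2$ for a small fixed $\eta$.

The polynomial $Q:=(1-\frac14(T_\ell-T_\ell(x))^2)P$ therefore satisfies $Q(x)=P(x)$ and $\|Q\|_2^2\le(1-\eta^2/8)\|P\|_2^2$. Hence $K_{N+2\ell}(x,x)\ge(1+\eta^2/8)K_N(x,x)$, and $K_N(x,x)\sim1/V_n(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vect}]
We use martingale arguments of Burkholder, Davis and Lenglart \cite{Bur,Len}. The case $p=q$ is trivial. At the cost of a power of $k+1$, restrict $j$ to a finite subset of one residue class modulo $k+1$. Let $\EE_j$ be the conditional expectation with respect to $\cQ_{j-k}$. Then all terms with indices $i<j$ are $\cQ_{j-k}$-measurable. Put
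$$\|u\|_\diamond:=\big\|\big((\EE_j|u_j|^q)^{1/q}\big)\big\|_{p,q},$$
with maxima over the intervals if $q=\infty$. The bound on $L^q$, locality and doubling give $(\EE_j|B_ju_j|^q)^{1/q}\le c\cM_t(\EE_j|u_j|^q)^{1/q}$. By \eqref{FS}, $\|Bu\|_\diamond\le c\|u\|_\diamond$, where $Bu:=(B_ju_j)$. Also $\|Bu\|_{p,p}\le\|u\|_{p,p}$. Put $\nu:=p/q$.

\emph{Case $p>q$.} Duality and Doob's inequality give $\|u\|_\diamond\le c\|u\|_{p,q}$. Let $x_j:=|v_j|^q$ and $X:=\sum x_j$. Then
$$X^\nu\le c\sum_jx_j^\nu+c\sum_jx_j\Big(\sum_{i<j}x_i\Big)^{\nu-1}.$$
Integrate, replace $x_j$ by $\EE_jx_j$ in the last sum, and apply H\"older's inequality. This gives $\|v\|_{p,q}\le c\|v\|_{p,p}+c\|v\|_\diamond$. Take $v=Bu$ and use $\|u\|_{p,p}\le\|u\|_{p,q}$.

\emph{Case $p<q$.} Let $u_j':=u_j$ where $|u_j|>2\max_{i<j}|u_i|$, and $u_j':=0$ elsewhere. Put $u'':=u-u'$. At each point the nonzero values of $|u_j'|$ at least double from one to the next. Hence
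$$\|Bu'\|_{p,q}\le\|Bu'\|_{p,p}\le\|u'\|_{p,p}\le c\|u\|_{p,q}.$$
It remains to show that $\|v\|_{p,q}\le c\|v\|_\diamond$ for all $v$, and that $\|u''\|_\diamond\le c\|u\|_{p,q}$. Both are clear for $q=\infty$, so let $q<\infty$.

Suppose that $x_j,y_j\ge0$ and $\EE_jx_j=\EE_jy_j$. Suppose also that $Z_j\ge\sum_{i\le j}x_i$ is nondecreasing in $j$ and $\cQ_{j-k}$-measurable. Put $Y:=\sum y_j$ and $Z:=\max Z_j$. For $\lambda>0$,
$$\min\{Y,\lambda\}\le\sum_jy_j\ONE_{\{Z_j\le\lambda\}}+\lambda\ONE_{\{Z>\lambda\}}.$$
So $\int\min\{Y,\lambda\}\,d\mu\le2\int\min\{Z,\lambda\}\,d\mu$. Integration against $\lambda^{\nu-2}d\lambda$ gives $\int Y^\nu d\mu\le2\int Z^\nu d\mu$.

For the first inequality take $y_j=|v_j|^q$, $x_j=\EE_jy_j$ and $Z_j=\sum_{i\le j}x_i$. For the second take $x_j=|u_j''|^q$, $y_j=\EE_jx_j$ and $Z_j=(1+2^q)\sum_{i<j}|u_i|^q$.
\end{proof}

\end{document}
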